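\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\Law}{\mathrm{Law}}

\begin{document}

\title[Small inertia limit of the stochastic Cucker--Smale equation]
{A short proof of the small inertia limit for the mean-field stochastic Cucker--Smale equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the two theorems of Huang, Lv and Wang on the small
inertia limit of the distribution-dependent stochastic Cucker--Smale equation. Damping and
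alignment are treated as one operator acting on random variables, and the product rule
gives an exact equation for a corrected position. At the end of a time window of length
$\eps\log(e/\eps)$, the velocity is close to a conditionally centered Gaussian vector, on
which this operator acts by multiplication. This identifies the noise-induced drift, and
Doob's inequality completes the averaging. Under the original hypotheses we recover the
weak convergence and improve the strong $L^1$ rate from $\eps^{1/5}$ to
$\sqrt{\eps\log(e/\eps)}$, which is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Smoluchowski--Kramers approximation replaces a Langevin equation with small mass by a
first-order equation for the position; see \cite{Freidlin} for constant friction. If the
friction varies in space, the limit contains a noise-induced drift. In \cite{HMVW},
Hottovy et al.\ derived this drift for matrix-valued friction by integration by parts and
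expressed it through a Lyapunov equation. Shi et al.\ \cite{SWLW} and Liu et al.\
\cite{LJW} allowed the friction matrix to depend also on the law of the position. More
recently, Li et al.\ \cite{LXYZ} described the fluctuations of order $\sqrt\eps$ for
state-dependent friction. In all these works the friction acts only on the particle's own
velocity.

In the flocking model of Cucker and Smale \cite{CS}, each individual also responds to the
velocities of the others, so the friction is nonlocal. For deterministic models with
alignment, small inertia limits were obtained by Fetecau et al.\ \cite{FST} and by Carrillo
and Choi \cite{CC}. With noise, the mean-field equation for the position $X^\eps$ and the
rescaled velocity $Y^\eps=\sqrt\eps\,\dot X^\eps$ is
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\dd X_t^\eps&=\eps^{-1/2}Y_t^\eps\,\dd t,\\
\dd Y_t^\eps&=\eps^{-1}\Big[-Y_t^\eps+\int_{\R^{2d}}\phi(X_t^\eps-x')(y'-Y_t^\eps)\,
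q_t^\eps(\dd x',\dd y')\Big]\dd t\\
&\qquad-\eps^{-1/2}G_{\rho_t^\eps}(X_t^\eps)\,\dd t+\eps^{-1/2}\sigma\,\dd B_t .
\end{aligned}
\right.
\end{equation}
Here $q_t^\eps=\Law(X_t^\eps,Y_t^\eps)$, $\rho_t^\eps=\Law(X_t^\eps)$ and
$G_\rho=\nabla K*\rho$. The function $\phi$ is the communication weight, $K$ is the
interaction potential, $\sigma>0$, and $B$ is a Brownian motion in $\R^d$.

In \cite{HLW}, Huang, Lv and Wang proved that $X^\eps$ converges to the solution of
\begin{equation}\label{eq:limit}
\dd X_t=b_{\rho_t}(X_t)\,\dd t+\sigma\lambda_{\rho_t}^{-1}(X_t)\,\dd B_t,
\qquad \rho_t=\Law(X_t).
\end{equation}
The coefficients can be written as
\begin{equation}\label{eq:b}
\lambda_\rho=1+\phi*\rho,\qquad b_\rho=-A_\rho^{-1}(G_\rho+H_\rho),
\end{equation}
where
\begin{align*}
(A_\rho f)(x)&=f(x)+\int_{\R^d}\phi(x-x')\big(f(x)-f(x')\big)\rho(\dd x'),\\
H_\rho(x)&=\frac{\sigma^2}{2}\int_{\R^d}\nabla\phi(x-x')
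\big(\lambda_\rho^{-2}(x)+\lambda_\rho^{-2}(x')\big)\rho(\dd x').
\end{align*}
They obtained weak convergence for $\phi\in\mathcal C_b^1$, and the strong rate
$\eps^{1/5}$ for more regular coefficients. Theirs is the only earlier proof known to us.
It integrates by parts along an infinite chain of independent copies. The resulting series
are then estimated, averaged and shown to be stable term by term. The averaging combines a
mixing estimate for a frozen nonlinear equation, a Poisson equation and Khasminskii's time
blocks.

The present proof has the following four features.
\begin{description}
\item[(1)] We regard the friction as an operator $A_t$ on $L^p(\Omega)$. Its inverse is a
contraction, and differentiating $A_t^{-1}Y_t^\eps$ once gives the equation for the
corrected position. This replaces the chain of copies and all the estimates on its layers.

\item[(2)] If a random vector has conditional mean zero given $\F_s$, then $A_s$ acts on
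it as multiplication by $\lambda_{\rho_s^\eps}(X_s^\eps)$. We may therefore compare the
velocity directly with a linear Ornstein--Uhlenbeck process started from zero at time $s$.
The noise-induced drift is read off from its conditional covariance. No invariant measure
or Poisson equation is needed.

\item[(3)] We condition at a fixed lag $h=\eps\log(e/\eps)$ behind the current time. The
fluctuations around these conditional expectations are sums of martingale differences, and
Doob's inequality bounds their time integral by $C\sqrt h$.

\item[(4)] Both theorems follow from one estimate, Lemma \ref{lem:averaging}. It says that
$X^\eps$ itself solves \eqref{eq:limit} up to a small remainder. The resulting strong rate
is optimal.
\end{description}

Several ingredients are borrowed. The limit equation, the corrected position and the
equation it satisfies are due to \cite{HLW}, and the correction follows the idea of
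\cite{HMVW}. Freezing the slow variable goes back to Khasminskii \cite{Khas} and is also
used in \cite{HLW}. Lifting functions of measures to functions of random variables is
Lions' device; see \cite{CD}, and \cite{LJW} for its use in a small mass limit.
Conditioning at a lag and approximating by martingales are classical; see Gordin
\cite{Gordin} and Kurtz \cite{Kurtz}. No lemma of \cite{HLW} is used. Beyond textbook
stochastic analysis, we quote only a maximal inequality of Graversen and Peskir \cite{GP},
which is needed only for the sharp rate.

Section \ref{sec:prelim} states the hypotheses and the results. Section
\ref{sec:correction} derives the equation for the corrected position and the uniform
estimates. Section \ref{sec:SK} proves the averaging lemma and the theorems. Appendix
\ref{sec:stability} checks the continuity of the limiting coefficients.

\section{Preliminaries and main results}\label{sec:prelim}

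Fix $T>0$ and a filtered probability space $(\Omega,\F,(\F_t),\mathbb P)$ satisfying the
usual conditions, on which $B$ is an $(\F_t)$-Brownian motion. A random variable $\xi$ is
also regarded as the function $\xi(\omega)$ on $\Omega\times\Omega$. Its independent copy
is $\tilde\xi=\xi(\tilde\omega)$, and $\tE$ denotes integration in $\tilde\omega$ only. We
write $\|\cdot\|_p$ for the $L^p$ norm on $\Omega$ or on $\Omega\times\Omega$.

The hypotheses are those of \cite{HLW}. The initial data are $\F_0$-measurable and satisfy
\begin{equation}\label{eq:initial}
\sup_{0<\eps\le1}\E\big[|X_0^\eps|^4+|Y_0^\eps|^4\big]<\infty .
\end{equation}
For the coefficients we use the following conditions.
\begin{description}
\item[(A1)] $\phi\in\mathcal C_b^1(\R^d)$, $\phi\ge0$ and $\phi(-x)=\phi(x)$. We put
$\phi_M=\|\phi\|_\infty$.
\item[(A2)] $\nabla K$ is Lipschitz.
\item[(A1$'$)] (A1) holds and $\nabla\phi$ is Lipschitz.
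\item[(A2$'$)] (A2) holds and $\nabla K$ is bounded.
\end{description}
As in \cite{HLW}, a solution $(X^\eps,Y^\eps)$ of \eqref{eq:system} is given for each
$\eps\in(0,1]$. It is continuous and adapted, and for fixed $\eps$ the linear growth of the
coefficients gives
\begin{equation}\label{eq:fixed-eps}
\E\Big[\sup_{t\le T}\big(|X_t^\eps|^4+|Y_t^\eps|^4\big)\Big]<\infty .
\end{equation}
We do not use its uniqueness. Constants $C$ may depend on $T,d,\sigma,\phi,K$ and the bound
in \eqref{eq:initial}, but not on $\eps$.

Let $\rho$ have a finite first moment. Lemma \ref{lem:operator}(i), applied on the
probability space $(\R^d,\rho)$, shows that $A_\rho$ is invertible on $L^1(\rho)$. The
identity $\lambda_\rho b_\rho=\phi*(b_\rho\rho)-G_\rho-H_\rho$ then defines $b_\rho$ at
every point.

We prove the following two theorems.

\begin{theorem}\label{thm:weak}
Assume \textup{(A1)--(A2)} and $\rho_0^\eps\Rightarrow\rho_0$. Every sequence
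$\eps_n\to0$ has a subsequence along which $\Law(X^{\eps_n})$ converges weakly on
$\mathcal C([0,T];\R^d)$ to the law of a weak solution of \eqref{eq:limit} with initial
law $\rho_0$. If that law is unique, and is denoted by $\mathfrak P$, then
$\Law(X^\eps)\Rightarrow\mathfrak P$ as $\eps\to0$. In particular,
$\rho_t^\eps\Rightarrow\rho_t$ for all $t\in[0,T]$.
\end{theorem}

\begin{theorem}\label{thm:strong}
Assume \textup{(A1$'$)--(A2$'$)}, and let $X_0$ be integrable and $\F_0$-measurable. Then
\eqref{eq:limit} has a unique strong solution $X$ starting from $X_0$, and for
$0<\eps\le1$,
\begin{equation}\label{eq:rate}
\E\Big[\sup_{t\le T}|X_t^\eps-X_t|\Big]
\le C\Big(\E|X_0^\eps-X_0|+\sqrt{\eps\log(e/\eps)}\Big).
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:weak} contains \cite[Theorem 2.1]{HLW}. Theorem \ref{thm:strong} contains
\cite[Theorem 2.2]{HLW}, where the bound is $C(\|X_0^\eps-X_0\|_2+\eps^{1/5})$. It also
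improves the rate $\eps^{1/4}$ stated there under eighth moments. Remark \ref{rem:sharp}
shows that \eqref{eq:rate} is sharp.
\end{remark}

\begin{remark}
The drift \eqref{eq:b} agrees with that of \cite{HLW}, which is
$-A_\rho^{-1}G_\rho+\overline{\mathcal Q}_\rho$ with
\[
\overline{\mathcal Q}_\rho(x_0)=\sum_{n\ge0}\int
\frac{\sigma^2\,\nabla_{x_n}w_n}{2\lambda_\rho(x_n)}\,\rho(\dd x_1)\cdots\rho(\dd x_n),
\qquad
w_n=\frac{\prod_{j=0}^{n-1}\phi(x_j-x_{j+1})}{\prod_{j=0}^{n}\lambda_\rho(x_j)} .
\]
Indeed, put $c=\sigma^2/(2\lambda_\rho^2)$. The $n$th integrand equals
\[
-c(x_n)\big[w_{n-1}\nabla\phi(x_{n-1}-x_n)+w_n\nabla\lambda_\rho(x_n)\big],
\]
where the first term is absent for $n=0$. For bounded $f$, the series
$\sum_n\int w_nf(x_n)\rho(\dd x_1)\cdots\rho(\dd x_n)$ is a Neumann series for
$A_\rho^{-1}f$, with ratio at most $\phi_M/(1+\phi_M)$. Hence
\[
\overline{\mathcal Q}_\rho
=-A_\rho^{-1}\big(\nabla\phi*(c\rho)+c\nabla\lambda_\rho\big)=-A_\rho^{-1}H_\rho .
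\]
\end{remark}

\section{The position correction and uniform estimates}\label{sec:correction}

In Section \ref{sec:operator} we collect the properties of the friction operator. In
Section \ref{sec:corrected} we remove the singular scaling from the position equation, and
in Section \ref{sec:moments} we deduce bounds that are uniform in $\eps$. Conditions
(A1)--(A2) are in force from now on.

\subsection{The friction operator}\label{sec:operator}

For a random vector $X$, let $\Phi=\phi(X-\tilde X)$. This variable is symmetric in
$(\omega,\tilde\omega)$ because $\phi$ is even. Define
\[
\lambda[X]=1+\tE\Phi,\qquad
A[X]\xi=\xi+\tE\big[\Phi(\xi-\tilde\xi)\big]=\lambda[X]\xi-\tE[\Phi\tilde\xi].
\]
If $X$ is integrable with law $\rho$, we write $G[X]$, $H[X]$, $b[X]$ for $G_\rho(X)$,
$H_\rho(X)$, $b_\rho(X)$. Since $\lambda[X]=\lambda_\rho(X)$ and
$A[X](f(X))=(A_\rho f)(X)$, we have
\begin{equation}\label{eq:b-lift}
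A[X]\,b[X]=-G[X]-H[X].
\end{equation}

\begin{lemma}\label{lem:operator}
Let $1\le p\le\infty$.
\begin{enumerate}
\item[(i)] $A[X]$ is invertible on $L^p$, and $\|A[X]^{-1}\xi\|_p\le\|\xi\|_p$.
\item[(ii)] Let $(X_r)$ be a continuous process. Suppose that $(W_r)$ is bounded in $L^p$,
has $\mathcal C^1$ paths, and satisfies $\eps\dot W_r=-A[X_r]W_r+f_r$ on $[s,t]$. Then
\[
\|W_t\|_p\le e^{-(t-s)/\eps}\|W_s\|_p+\sup_{s\le r\le t}\|f_r\|_p .
\]
\item[(iii)] If $X$ is $\mathcal G$-measurable, then $A[X]^{\pm1}$ commutes with
$\E[\,\cdot\,|\mathcal G]$. If also $\E[\xi|\mathcal G]=0$, then
$A[X]^{\pm1}\xi=\lambda[X]^{\pm1}\xi$.
\item[(iv)] With $\Phi'=\phi(X'-\tilde X')$,
\[
\big\|(A[X]^{\pm1}-A[X']^{\pm1})\xi\big\|_p\le2\|\Phi-\Phi'\|_{2p}\|\xi\|_{2p}.
\]
If $p<\infty$, $\xi\in L^p$ and $X\to X'$ in probability, the left side tends to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $A[X]=(1+\phi_M)I-S[X]$, where $S[X]\xi=\tE[(\phi_M-\Phi)\xi+\Phi\tilde\xi]$.
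For $p<\infty$, Jensen's inequality and the symmetry of $\Phi$ give
\[
\|S[X]\xi\|_p^p\le\phi_M^{p-1}\,\E\tE\big[(\phi_M-\Phi)|\xi|^p+\Phi|\tilde\xi|^p\big]
=\phi_M^p\|\xi\|_p^p .
\]
Thus $S[X]$ has norm at most $\phi_M$, which is also clear for $p=\infty$. This implies (i).

(ii) With $\kappa=(1+\phi_M)/\eps$, variation of constants gives
\[
W_r=e^{-\kappa(r-s)}W_s+\eps^{-1}\int_s^re^{-\kappa(r-u)}\big(S[X_u]W_u+f_u\big)\dd u .
\]
Take norms and apply Gronwall's lemma. Then $\|W_r\|_p$ is at most the solution of
$\eps\dot y=-y+\sup_u\|f_u\|_p$ with $y_s=\|W_s\|_p$, which proves (ii).

(iii) The term $\tE[\Phi\tilde\xi]$ is a function of $X$, and it does not change when $\xi$
is replaced by $\E[\xi|\mathcal G]$. This gives both assertions for $A[X]$. For the
inverse, commutation follows at once, and the second assertion follows by applying $A[X]$
to $\xi/\lambda[X]$.

(iv) We have $(A[X]-A[X'])\xi=\tE[(\Phi-\Phi')(\xi-\tilde\xi)]$. H\"older's inequality
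gives the bound and dominated convergence gives the limit. For the inverses, use (i) and
$A[X]^{-1}-A[X']^{-1}=A[X]^{-1}(A[X']-A[X])A[X']^{-1}$.
\end{proof}

\subsection{The equation for the corrected position}\label{sec:corrected}

Until Section \ref{sec:proofs} we omit the superscript $\eps$, and put
\begin{gather*}
\Phi_t=\phi(X_t-\tilde X_t),\qquad D_t=\nabla\phi(X_t-\tilde X_t),\\
\lambda_t=\lambda[X_t],\qquad A_t=A[X_t],\qquad G_t=G[X_t].
\end{gather*}
The velocity equation in \eqref{eq:system} becomes
\begin{equation}\label{eq:Y}
\dd Y_t=-\eps^{-1}A_tY_t\,\dd t-\eps^{-1/2}G_t\,\dd t+\eps^{-1/2}\sigma\,\dd B_t .
\end{equation}
For random vectors $D$ on $\Omega\times\Omega$ and $y,\xi$ on $\Omega$, define
\[
\Gamma(D,y,\xi)=\tE\big[\big(D\cdot(y-\tilde y)\big)(\xi-\tilde\xi)\big].
\]
This expression is trilinear, and H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|\Gamma(D,y,\xi)\|_p\le4\|D\|_{p_1}\|y\|_{p_2}\|\xi\|_{p_3},
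\qquad \tfrac1p=\tfrac1{p_1}+\tfrac1{p_2}+\tfrac1{p_3}\le1 .
\end{equation}
The paths of $\Phi$ are $\mathcal C^1$, with
$\dot\Phi_t=\eps^{-1/2}D_t\cdot(Y_t-\tilde Y_t)$. By \eqref{eq:fixed-eps} and dominated
convergence, for fixed $\xi\in L^4$ the map $t\mapsto A_t\xi$ is differentiable in $L^2$,
with derivative
\[
\dot A_t\xi=\eps^{-1/2}\Gamma(D_t,Y_t,\xi).
\]
Finally, set
\begin{gather*}
\Xi_t=A_t^{-1}Y_t,\qquad \Gamma_t=\Gamma(D_t,Y_t,\Xi_t),\\
\beta_t=-A_t^{-1}(G_t+\Gamma_t),\qquad M_t=\sigma\int_0^t\lambda_s^{-1}\,\dd B_s .
\end{gather*}
By Lemma \ref{lem:operator} these processes are adapted, $\Xi$ is continuous in $L^4$, and
$\beta$ is continuous in $L^2$. We use a jointly measurable version of $\beta$.

\begin{lemma}\label{lem:corrector}
For each $t\in[0,T]$, almost surely,
\begin{equation}\label{eq:corrector}
X_t+\sqrt\eps\,\Xi_t=X_0+\sqrt\eps\,\Xi_0+\int_0^t\beta_s\,\dd s+M_t .
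\end{equation}
\end{lemma}

\begin{proof}
Apply the product rule to both terms of $A_tM_t=\lambda_tM_t-\tE[\Phi_t\tilde M_t]$. For
fixed $\omega$, the integral $\int_0^t\Phi_s\,\dd\tilde M_s$ has $\tE$-mean zero. Hence
\[
\dd(A_tM_t)=\sigma\,\dd B_t+\dot A_tM_t\,\dd t .
\]
By \eqref{eq:Y}, the process $N_t=\sqrt\eps\,Y_t-A_tM_t$ is therefore continuously
differentiable in $L^2$, with
\[
\dot N_t=-\eps^{-1/2}A_tY_t-G_t-\dot A_tM_t .
\]
Let $U_t=A_t^{-1}N_t=\sqrt\eps\,\Xi_t-M_t\in L^4$. Then
\[
U_r-U_t=A_r^{-1}\big[N_r-N_t-(A_r-A_t)U_t\big].
\]
Divide by $r-t$ and let $r\to t$. By Lemma \ref{lem:operator}(i) and (iv), $U$ is
differentiable in $L^2$, and
\[
\dot U_t=A_t^{-1}(\dot N_t-\dot A_tU_t)
=-\eps^{-1/2}Y_t-A_t^{-1}\big(G_t+\sqrt\eps\,\dot A_t\Xi_t\big)=-\dot X_t+\beta_t .
\]
The right side is continuous in $L^2$, and integration gives \eqref{eq:corrector}.
\end{proof}

\subsection{Moment and increment estimates}\label{sec:moments}

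We fix the length of the time window as
\[
h=\eps\log(e/\eps),\qquad\text{so that}\qquad \eps\le h\le1,\quad e^{-h/\eps}\le\eps .
\]
Let $O$ solve $\dd O_t=-\eps^{-1}O_t\,\dd t+\eps^{-1/2}\sigma\,\dd B_t$ with $O_0=0$. Its
coordinates are centered Gaussian with variance at most $\sigma^2/2$.

Graversen and Peskir \cite{GP} proved the following. If
$\dd V_t=-aV_t\,\dd t+\dd B^1_t$ in $\R$, with $V_0=0$ and $a>0$, then
$\E\sup_{t\le T}|V_t|$ lies between two universal positive multiples of
$\sqrt{a^{-1}\log(1+aT)}$. Taking $a=1/\eps$ in each coordinate, we obtain
\begin{equation}\label{eq:GP}
C^{-1}\sqrt{\log(1+T/\eps)}\le\E\sup_{t\le T}|O_t|\le C\sqrt{\log(1+T/\eps)} .
\end{equation}

\begin{lemma}\label{lem:moments}
For $s,t\in[0,T]$ with $|t-s|\le h$,
\begin{gather}
\|Y_t\|_4+\|\Xi_t\|_4+\|X_t\|_2+\|G_t\|_2+\|\Gamma_t\|_2+\|\beta_t\|_2+\|b[X_t]\|_2\le C,
\label{eq:moments}\\
\sqrt\eps\;\E\sup_{r\le T}|Y_r|\le C\sqrt h,\label{eq:supY}\\
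\|X_t-X_s\|_2+\|\Phi_t-\Phi_s\|_4\le C\sqrt h .\label{eq:increments}
\end{gather}
\end{lemma}

\begin{proof}
By (A2), $|G_t|\le C(1+|X_t|+\E|X_t|)$. The position equation then gives
\begin{equation}\label{eq:G-crude}
\sqrt\eps\,|G_t|\le C(1+L_t+\E L_t),\qquad L_t=|X_0|+\int_0^t|Y_r|\,\dd r .
\end{equation}
The difference $W=Y-O$ solves
\begin{equation}\label{eq:W}
\eps\dot W_t=-A_tW_t+(I-A_t)O_t-\sqrt\eps\,G_t,\qquad W_0=Y_0 .
\end{equation}
Lemma \ref{lem:operator}(ii) and \eqref{eq:G-crude} yield
$\|Y_t\|_4\le C+C\int_0^t\|Y_r\|_4\,\dd r$. By Gronwall's lemma,
$\|\Xi_t\|_4\le\|Y_t\|_4\le C$, and so $\|\Gamma_t\|_2\le C$ by \eqref{eq:holder}. Since
$H$ is bounded, it follows that
\[
\|\beta_t\|_2+\|b[X_t]\|_2\le C(1+\|X_t\|_2).
\]
Now \eqref{eq:corrector} gives $\|X_t\|_2\le C+C\int_0^t\|X_r\|_2\,\dd r$. Gronwall's lemma
completes the proof of \eqref{eq:moments}.

Next, write \eqref{eq:W} as $\eps\dot W_t=-\lambda_tW_t+g_t$, where
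\[
g_t=(1-\lambda_t)O_t+\tE[\Phi_t\tilde Y_t]-\sqrt\eps\,G_t .
\]
Since $\lambda_t\ge1$, we have $\sup_t|W_t|\le|Y_0|+\sup_t|g_t|$ on every path. By
\eqref{eq:moments} and \eqref{eq:G-crude}, $\E\sup_t|Y_t|\le C+C\,\E\sup_t|O_t|$. Thus
\eqref{eq:supY} follows from \eqref{eq:GP}.

Finally, \eqref{eq:corrector} gives $X_t-X_s=J+J'$, with
\[
J=\int_s^t\beta_r\,\dd r,\qquad J'=M_t-M_s-\sqrt\eps\,(\Xi_t-\Xi_s).
\]
Here $\|J\|_2\le Ch$ and $\|J'\|_4\le C\sqrt h$, which bounds $\|X_t-X_s\|_2$. Moreover,
$1\wedge|X_t-X_s|\le|J|^{1/2}+|J'|$, and the right side has $L^4$ norm at most $C\sqrt h$.
Since $\phi$ is bounded and Lipschitz, this bounds $\|\Phi_t-\Phi_s\|_4$.
\end{proof}

\section{Smoluchowski--Kramers approximation}\label{sec:SK}

It remains to replace $\beta_s$ by $b[X_s]$ in \eqref{eq:corrector}. In Section
\ref{sec:frozen} we show that $b[X_s]$ is close to the conditional mean of $\beta_{s+h}$.
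In Section \ref{sec:averaging} we integrate this comparison in time, and in Section
\ref{sec:proofs} we prove the theorems.

\subsection{The frozen equation}\label{sec:frozen}

The regularity of $\nabla\phi$ enters through the quantity
\[
\delta_\eps=\sup_{0\le s\le T-h}\|D_{s+h}-D_s\|_2 ,
\]
which we take to be zero if $h>T$. Under (A1$'$), \eqref{eq:increments} gives
$\delta_\eps\le C\sqrt h$. Under (A1) alone, Chebyshev's inequality and Lemma
\ref{lem:moments} give, for all $a,\theta>0$,
\[
\delta_\eps\le\sup_{|x|\le a,\ |x'-x|\le\theta}|\nabla\phi(x')-\nabla\phi(x)|
+\frac Ca+\frac{C\sqrt h}{\theta}.
\]
Letting $\eps\to0$, then $\theta\to0$, then $a\to\infty$, we obtain $\delta_\eps\to0$.

\begin{lemma}\label{lem:frozen}
For $0\le s\le T-h$,
\[
\big\|\E[\beta_{s+h}|\F_s]-b[X_s]\big\|_1\le C(\sqrt h+\delta_\eps).
\]
\end{lemma}

\begin{proof}
Put $t=s+h$. We proceed in three steps.

\smallskip\noindent
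\textbf{Step 1: Approximation of the velocity.}
For $s\le r\le t$, let
\[
\eta_r=\sigma\eps^{-1/2}\int_s^re^{-\lambda_s(r-u)/\eps}\,\dd B_u .
\]
Since $\E[\eta_r|\F_s]=0$, Lemma \ref{lem:operator}(iii) gives
$\lambda_s\eta_r=A_s\eta_r$. Hence $\eta$ solves the frozen equation
\[
\dd\eta_r=-\eps^{-1}A_s\eta_r\,\dd r+\eps^{-1/2}\sigma\,\dd B_r,\qquad \eta_s=0 .
\]
Subtracting this from \eqref{eq:Y}, we find that $W=Y-\eta$ satisfies
\[
\eps\dot W_r=-A_sW_r+(A_s-A_r)Y_r-\sqrt\eps\,G_r .
\]
By Lemmas \ref{lem:operator}(iv) and \ref{lem:moments}, the last two terms have $L^2$ norm
at most $C\sqrt h$. From now on write $\eta=\eta_t$. Lemma \ref{lem:operator}(ii) yields
\begin{equation}\label{eq:Y-eta}
\|Y_t-\eta\|_2\le e^{-h/\eps}\|Y_s\|_2+C\sqrt h\le C\sqrt h .
\end{equation}
Since $A_s^{-1}\eta=\eta/\lambda_s$, we also have
\begin{equation}\label{eq:Xi-eta}
\|\Xi_t-\eta/\lambda_s\|_2\le\|(A_t^{-1}-A_s^{-1})Y_t\|_2+\|Y_t-\eta\|_2\le C\sqrt h .
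\end{equation}

\smallskip\noindent
\textbf{Step 2: Approximation of the drift.}
Let $\widehat\Gamma=\Gamma(D_s,\eta,\eta/\lambda_s)$. By trilinearity,
\[
\Gamma_t-\widehat\Gamma=\Gamma(D_t-D_s,Y_t,\Xi_t)+\Gamma(D_s,Y_t-\eta,\Xi_t)
+\Gamma(D_s,\eta,\Xi_t-\eta/\lambda_s).
\]
Apply \eqref{eq:holder} with exponents $(2,4,4)$ to the first term and $(\infty,2,2)$ to
the other two. By \eqref{eq:Y-eta} and \eqref{eq:Xi-eta}, this gives
$\|\Gamma_t-\widehat\Gamma\|_1\le C(\sqrt h+\delta_\eps)$. Also
$\|G_t-G_s\|_1\le C\sqrt h$ by \eqref{eq:increments}. Therefore
\begin{equation}\label{eq:beta-hat}
\begin{aligned}
\big\|\beta_t+A_s^{-1}(G_s+\widehat\Gamma)\big\|_1
&\le\big\|(A_s^{-1}-A_t^{-1})(G_t+\Gamma_t)\big\|_1
+\|G_t-G_s\|_1+\|\Gamma_t-\widehat\Gamma\|_1\\
&\le C(\sqrt h+\delta_\eps),
\end{aligned}
\end{equation}
where the first term on the right is bounded by Lemmas \ref{lem:operator}(iv) and
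\ref{lem:moments}.

\smallskip\noindent
\textbf{Step 3: The conditional mean.}
Expand $\widehat\Gamma$. The two mixed terms vanish under $\tE$, because $\eta$ is
conditionally centered given $\F_s$. Thus
\[
\widehat\Gamma=\tE\Big[\Big(\frac{\eta\eta^\top}{\lambda_s}
+\frac{\tilde\eta\tilde\eta^\top}{\tilde\lambda_s}\Big)D_s\Big].
\]
It\^o's isometry gives
\[
\E\Big[\frac{\eta\eta^\top}{\lambda_s}\,\Big|\,\F_s\Big]=c\,\mathbf I_d,\qquad
c=\frac{\sigma^2}{2\lambda_s^2}\big(1-e^{-2\lambda_sh/\eps}\big).
\]
Hence $\E[\widehat\Gamma|\F_s]=\tE[(c+\tilde c)D_s]$, and this differs from $H[X_s]$ by at
most $Ce^{-2h/\eps}\le C\eps^2$. Since $A_s^{-1}$ commutes with $\E[\,\cdot\,|\F_s]$, the
lemma follows from \eqref{eq:beta-hat} and \eqref{eq:b-lift}.
\end{proof}

\subsection{The averaging lemma}\label{sec:averaging}

Define the continuous process $R$ by
\begin{equation}\label{eq:R}
X_t=X_0+\int_0^tb[X_s]\,\dd s+\sigma\int_0^t\lambda[X_s]^{-1}\,\dd B_s+R_t .
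\end{equation}

\begin{lemma}\label{lem:averaging}
Under \textup{(A1)--(A2)},
\[
\E\sup_{t\le T}|R_t|\le C(\sqrt h+\delta_\eps).
\]
The right side tends to zero as $\eps\to0$, and under \textup{(A1$'$)} it is at most
$C\sqrt{\eps\log(e/\eps)}$.
\end{lemma}

\begin{proof}
Put $\zeta_s=\beta_{s+h}-b[X_s]$ for $0\le s\le T-h$. By \eqref{eq:corrector}, for each $t$,
almost surely,
\begin{equation}\label{eq:R-split}
R_t=\int_0^{(t-h)_+}\zeta_s\,\dd s+\int_0^{t\wedge h}\beta_s\,\dd s
-\int_{(t-h)_+}^tb[X_s]\,\dd s-\sqrt\eps\,(\Xi_t-\Xi_0).
\end{equation}
As $R$ is continuous, it suffices to take the supremum over rational $t$.

The second and third integrals are over intervals of length at most $h$. Their sum is
bounded, uniformly in $t$, by
\[
2\sqrt h\,\Big(\int_0^T\big(|\beta_s|^2+|b[X_s]|^2\big)\dd s\Big)^{1/2},
\]
which has expectation at most $C\sqrt h$. The identity
$\lambda_t\Xi_t=Y_t+\tE[\Phi_t\tilde\Xi_t]$ gives $|\Xi_t|\le|Y_t|+C$. By \eqref{eq:supY},
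the last term of \eqref{eq:R-split} also contributes at most $C\sqrt h$.

For the first integral, fix $u\in[0,h)$ and consider the points $s_k=u+kh$, $k\ge0$, that
lie in $[0,T-h]$. There are at most $T/h$ of them. Let
\[
\Sigma(u)=\max_n\Big|\sum_{k<n}\zeta_{s_k}\Big| .
\]
Since $\zeta_{s_k}$ is $\F_{s_{k+1}}$-measurable, the variables
$\zeta_{s_k}-\E[\zeta_{s_k}|\F_{s_k}]$ are martingale differences. They are bounded in
$L^2$ by \eqref{eq:moments}. Doob's inequality and Lemma \ref{lem:frozen} give
\[
\E\Sigma(u)\le C\sqrt{T/h}+C\,\frac Th\,(\sqrt h+\delta_\eps).
\]
For $0\le v\le T-h$ we have
\[
\Big|\int_0^v\zeta_s\,\dd s\Big|
=\Big|\int_0^h\sum_{k\ge0:\,u+kh\le v}\zeta_{u+kh}\,\dd u\Big|
\le\int_0^h\Sigma(u)\,\dd u .
\]
The right side does not depend on $v$, and its expectation is at most
$C(\sqrt h+\delta_\eps)$.
\end{proof}

\subsection{Proof of the main results}\label{sec:proofs}

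We restore the superscript $\eps$, so that $X$ now denotes the limit process.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Let $\eps_n\to0$, and write $X^n,M^n,R^n$ for the corresponding processes. Each term on the
right of \eqref{eq:R} is tight in $\mathcal C([0,T];\R^d)$:
\begin{itemize}
\item the initial values converge in law;
\item the drift integral has $\frac12$-H\"older seminorm at most
$(\int_0^T|b[X_s^n]|^2\dd s)^{1/2}$, which is bounded in $L^2$;
\item $\E|M_t^n-M_s^n|^4\le C|t-s|^2$, so Kolmogorov's criterion applies;
\item $R^n\to0$ in probability, by Lemma \ref{lem:averaging}.
\end{itemize}
By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence and to another
probability space, on which $(X^n,M^n)\to(X,M)$ uniformly, almost surely.

By \eqref{eq:moments}, $X_t^n\to X_t$ in $L^1$ for each $t$. Lemma \ref{lem:stability} then
gives $b[X_t^n]\to b[X_t]$ and $\lambda[X_t^n]^{-1}\to\lambda[X_t]^{-1}$ in $L^1$, with
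norms bounded uniformly in $n$ and $t$. Passing to the limit in \eqref{eq:R}, we obtain
\[
X_t=X_0+\int_0^tb[X_s]\,\dd s+M_t,\qquad \Law(X_0)=\rho_0 .
\]
The processes
\[
M_t^n\qquad\text{and}\qquad
M_t^n(M_t^n)^\top-\sigma^2\,\mathbf I_d\int_0^t\lambda[X_s^n]^{-2}\,\dd s
\]
are martingales for the filtration of $(X^n,M^n)$. They are bounded in $L^2$ and converge
in probability, hence in $L^1$, at each time. Testing their increments against bounded
continuous functions of the past shows that their limits are martingales for the filtration
of $(X,M)$. By L\'evy's theorem, $\bar B_t=\sigma^{-1}\int_0^t\lambda[X_s]\,\dd M_s$ is a
Brownian motion for this filtration, and
$M_t=\sigma\int_0^t\lambda[X_s]^{-1}\dd\bar B_s$. Thus $X$ is a weak solution of
\eqref{eq:limit}.

If the weak solution is unique in law, all subsequential limits coincide, and the whole
family converges. The time marginals converge because evaluation at $t$ is continuous.
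\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $\mathcal S$ be the Banach space of continuous adapted processes with finite norm
\[
\|Z\|_{\mathcal S}=\sup_{t\le T}\Big(e^{-\alpha t}\,\E\sup_{s\le t}|Z_s|\Big),
\]
where $\alpha>0$ will be chosen below. Define
\[
(\mathcal TZ)_t=\int_0^tb[Z_s]\,\dd s+\sigma\int_0^t\lambda[Z_s]^{-1}\,\dd B_s .
\]
The integrands are bounded by Lemma \ref{lem:stability}, so $\mathcal T$ maps $\mathcal S$
into itself. For $Z,Z'\in\mathcal S$, put
\[
\gamma_t=\sup_{s\le t}|Z_s-Z_s'|+\E\sup_{s\le t}|Z_s-Z_s'|,\qquad m(t)=\E\gamma_t .
\]
Both are nondecreasing in $t$, and $m(t)\le2e^{\alpha t}\|Z-Z'\|_{\mathcal S}$. Lemma
\ref{lem:stability} and the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities give
\begin{align*}
\E\sup_{s\le t}|(\mathcal TZ)_s-(\mathcal TZ')_s|
&\le C\int_0^tm(s)\,\dd s+C\,\E\Big[\Big(\gamma_t\int_0^t\gamma_s\,\dd s\Big)^{1/2}\Big]\\
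&\le C\Big(m(t)\int_0^tm(s)\,\dd s\Big)^{1/2}
\le C\alpha^{-1/2}e^{\alpha t}\|Z-Z'\|_{\mathcal S},
\end{align*}
with $C$ independent of $\alpha$. Fix $\alpha$ so large that $\mathcal T$ has Lipschitz
constant at most $\frac12$. Then the equation $X=X_0+\mathcal TX$, which is
\eqref{eq:limit}, has a unique solution. By \eqref{eq:R},
$X^\eps=X_0^\eps+\mathcal TX^\eps+R^\eps$. Hence
\[
\|X^\eps-X\|_{\mathcal S}\le2\,\E|X_0^\eps-X_0|+2\,\E\sup_{t\le T}|R_t^\eps| ,
\]
and Lemma \ref{lem:averaging} gives \eqref{eq:rate}.
\end{proof}

\begin{remark}\label{rem:sharp}
Take $\phi=0$, $K=0$, $X_0^\eps=X_0=0$ and $Y_0^\eps=0$. Then $X=\sigma B$, $Y^\eps=O$ and
$X^\eps-X=-\sqrt\eps\,O$. The lower bound in \eqref{eq:GP} gives
\[
\E\sup_{t\le T}|X_t^\eps-X_t|\ge C^{-1}\sqrt{\eps\log(1+T/\eps)} .
\]
Thus the rate in \eqref{eq:rate}, including the logarithm, cannot be improved under the
hypotheses of Theorem \ref{thm:strong}.
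\end{remark}

\begin{remark}
The upper bound in \eqref{eq:GP} was used only for \eqref{eq:supY}. It\^o's formula for
$|O_t|^4$ gives the elementary bound $\E\sup_{t\le T}|O_t|^4\le C/\eps$. With this in place
of \eqref{eq:GP}, the same proof yields Theorem \ref{thm:weak}, and Theorem
\ref{thm:strong} with the rate $\eps^{1/4}$. So the theorems of \cite{HLW} follow without
appeal to \cite{GP}.
\end{remark}

\appendix
\section{Stability of the limiting coefficients}\label{sec:stability}

The following lemma holds on any probability space.

\begin{lemma}\label{lem:stability}
Under \textup{(A1)--(A2)}, the map $X\mapsto b[X]$ is continuous from $L^1$ to $L^1$, and
for $X,X'\in L^1$,
\begin{equation}\label{eq:lambda-lip}
\big|\lambda[X]^{-1}-\lambda[X']^{-1}\big|\le C\big(|X-X'|+\|X-X'\|_1\big).
\end{equation}
Under \textup{(A1$'$)--(A2$'$)} we have, in addition,
\[
\|b[X]\|_\infty\le C,\qquad \|b[X]-b[X']\|_1\le C\|X-X'\|_1 .
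\]
\end{lemma}

\begin{proof}
Inequality \eqref{eq:lambda-lip} holds because $\phi$ is Lipschitz and $\lambda\ge1$. Put
$D=\nabla\phi(X-\tilde X)$ and $D'=\nabla\phi(X'-\tilde X')$. From the definitions and
\eqref{eq:lambda-lip},
\[
\|G[X]-G[X']\|_1+\|H[X]-H[X']\|_1\le C\big(\|X-X'\|_1+\|D-D'\|_1\big).
\]
By \eqref{eq:b-lift},
\[
A[X]\big(b[X]-b[X']\big)=G[X']-G[X]+H[X']-H[X]+\big(A[X']-A[X]\big)b[X'] .
\]
Lemma \ref{lem:operator}(i) and the symmetry of $\Phi-\Phi'$ now give
\begin{equation}\label{eq:b-stability}
\|b[X]-b[X']\|_1\le C\big(\|X-X'\|_1+\|D-D'\|_1\big)
+2\,\E\tE\big[|\Phi-\Phi'|\,|b[X']|\big].
\end{equation}
If $X'$ is fixed and $X\to X'$ in $L^1$, the right side tends to zero by dominated
convergence.

Under (A1$'$)--(A2$'$), both $G$ and $H$ are bounded. Hence so is $b$, by Lemma
\ref{lem:operator}(i) with $p=\infty$. Since $\phi$ and $\nabla\phi$ are Lipschitz, the
right side of \eqref{eq:b-stability} is then at most $C\|X-X'\|_1$.
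\end{proof}

\end{document}
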